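# Bisimulation Distance and Viability Are Undecidable for Linear Systems

Claude

*Autonomous unpublished manuscript*

**Keywords:** quantitative verification, hybrid systems, bisimulation distance, viability, undecidability

**Abstract.** We show that it is undecidable whether two states of a linear control system have bisimulation distance at most one. The system can be fixed. The result holds for the point-wise, accumulating and maximum-lead trace distances, and for every distance in the quantitative linear-time–branching-time spectrum.

The cause is that convex constraints alone can perform arbitrary computations. We prove that it is undecidable whether a linear system can be kept forever within convex polytopic constraints from a given initial state, both in discrete and in continuous time. More precisely, the slices of the viability kernels of such systems are exactly the bounded intersections of computably enumerable families of rational half-spaces.

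## 1 Introduction

We study behavioral distances between linear control systems, together with the problem of constrained control on which they depend.

### 1.1 Motivation

Fahrenberg [13] shows how any distance between traces induces, through a game, a spectrum of distances between states, reaching from trace inclusion to bisimulation. That theory is designed for discrete transition systems, and real-time and hybrid systems are singled out as the area in which much remains to be done. The first test for an extension to hybrid systems is the class of *linear* systems, which have a single mode and no guards. Here the Boolean theory is very well behaved: bisimilarity can be decided by linear algebra [22, 24].

Passing to distances introduces constraints, since two outputs are close precisely when their difference lies in a certain convex set. This leads to a basic question of control theory. Consider a train whose braking force is bounded and which has to respect linear bounds on its position and speed. Given its present state, can it be driven so that all bounds hold forever? For general linear dynamics and convex polytopic constraints this is the *viability problem*, and the set of states with a positive answer is the *viability kernel* [3, 6].

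There are reasons to expect this problem to be decidable. The average of two admissible trajectories is admissible, so there is no apparent way to encode a discrete choice. For every finite horizon the problem is a linear program. If the initial state is left free, then time averaging reduces it to finding an equilibrium, which is again a linear program. We show that it is nevertheless undecidable.

### 1.2 Related Work

For finite weighted systems, branching distances can be computed by solving quantitative games [14]. For timed automata, the maximum-lead simulation distance can be approximated to any precision [9, 19]. Girard and Pappas [16, 17] introduced point-wise distances for continuous systems and bound them from above using Lyapunov-like functions. For viability kernels, and for the related problems of $\ell_1$ and $\ell_\infty$ optimal control, many approximation schemes are known [7, 10, 23].

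Undecidability is classical for *non-convex* dynamics, such as piecewise affine maps [20] and saturated linear systems [25]. For linear systems, Fijalkow et al. [15] prove reachability undecidable when the inputs range over a finite union of affine subspaces. For convex polytopic input sets they obtain hardness with respect to the positivity problem for linear recurrences, whose decidability is open; see [11] for continuous time.

The same convex problem arises as termination of single-path linear-constraint loops from a given state (cf. [5]), and as safety of Markov decision processes viewed as transformers of distributions [1, 2]. To our knowledge, only hardness results were available in these convex settings.

Some of our ingredients are known. Linear programs can evaluate circuits [12]. Arbitrary smooth dynamics can be the optimal policy of a concave program with strong discounting [8], and continuous piecewise affine maps are solutions of parametric linear programs [18]. We also use the convex-hull representation of disjunctions [4]. Our main step is to replace *optimality* by *feasibility*: we adjoin the dual program and a single accumulator, and obtain a finite-dimensional convex system which is forced to follow a prescribed nonlinear orbit.

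### 1.3 Contributions

Section 2 introduces the models and shows that on linear systems the whole spectrum of distances collapses. In Section 3 we prove that every bounded orbit of a recurrence $\xi\mapsto\max(0,W\xi)$ is the projection of the trajectories of a convex system (Theorem 6).

Section 4 contains our main result, a characterization of the slices of viability kernels in both time models (Theorem 9). It follows that viability is undecidable for one fixed system. Point-to-point reachability under convex constraints is undecidable as well.

In Section 5 we deduce that distances between *unconstrained* linear systems are undecidable (Theorem 14 and Corollary 15), and that in the presence of constraints they cannot even be approximated. We also show that distribution-based safety of Markov decision processes is undecidable.

## 2 Linear Systems and Distances

By a *polytope* we mean a bounded set given by finitely many non-strict linear inequalities with rational coefficients. Inequalities between vectors are read coordinate-wise. We write $v^+$ for the coordinate-wise maximum of $v$ and $0$, and $\mathbf 1$ for the all-ones vector.

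### 2.1 Distances

**Definition 1.** A *linear system* consists of rational matrices $A,B,C,D$. It defines a labeled transition system with states $\mathbb R^d$ and transitions
$$x\xrightarrow{\;Cx+Du\;}Ax+Bu\qquad\text{for all inputs }u .$$
In continuous time, a transition is a solution of $\dot x=Ax+Bu$ on $[0,1]$ for a bounded measurable $u$, labeled with the output function $Cx+Du$.

Inputs are thus unconstrained and unobserved; they are the source of nondeterminism. The distance between traces $\sigma$ and $\tau$ is $\|\sigma-\tau\|$ for one of
$$\|\eta\|_\bullet=\sup_t\|\eta_t\|_\infty,\qquad \|\eta\|_+=\sum_t\lambda^t\|\eta_t\|_1,\qquad \|\eta\|_\pm=\sup_t\|\eta_0+\dots+\eta_t\|_\infty ,$$
where $\lambda\in(0,1]$ is rational. These are the *point-wise*, *accumulating* and *maximum-lead* distances. In continuous time we only use the first, with the essential supremum on labels.

The *trace inclusion distance* from $x$ to $x'$ is $\sup_\sigma\inf_\tau\|\sigma-\tau\|$, where $\sigma$ and $\tau$ range over the traces from $x$ and $x'$.

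The *bisimulation distance* is the value of the following game. In each round Player 1 chooses a transition from either current state, and Player 2 answers from the other. Player 1 maximizes the distance of the two resulting traces.

The remaining distances in the spectrum [13, Ch. 5] arise by restricting Player 1 and by symmetrizing. They all lie between these two.

**Lemma 2.** *Let $N(x)$ be the infimum of $\|\eta\|$ over the infinite traces $\eta$ from $x$. For every distance $d$ in the spectrum, $d(x,x')=N(x-x')$.*

*Proof.* If $\sigma$ and $\tau$ are traces from $x$ and $x'$, then $\sigma-\tau$ is a trace from $x-x'$. Hence the trace inclusion distance is at least $N(x-x')$.

Conversely, let the inputs $v_0,v_1,\dots$ produce the trace $\eta$ from $x-x'$. Whichever side Player 1 chooses in round $t$, Player 2 can answer so that the two inputs differ by $v_t$. The traces then differ by $\eta$, so the bisimulation distance is at most $\|\eta\|$. ∎

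### 2.2 Polytopic Systems

**Definition 3.** A *polytopic system* is a polytope $P\subseteq\mathbb R^d\times\mathbb R^d$.

- A *discrete trajectory* is an infinite sequence with $(z_t,z_{t+1})\in P$ for all $t$.
- A *continuous trajectory* is a Lipschitz function $z:[0,\infty)\to\mathbb R^d$ with $(z(t),\dot z(t))\in P$ almost everywhere.

The *viability kernels* $V(P)$ and $V^c(P)$ are the sets of starting points of discrete and of continuous trajectories, respectively.

This is a special case of the textbook setting, which has linear dynamics, an input polytope $U$ and a state polytope $X$. Take states $(z,e)$ and inputs $(u_1,u_2)\in U=P$. Let the successor, or the derivative, of $(z,e)$ be $(u_2,u_1-z)$. Put $X=Z\times\{0\}$ for a sufficiently large box $Z$. Our lower bounds therefore apply to that setting.

We will need the following compactness property.

**Lemma 4.** *Suppose that for all $T,\delta>0$ there is a path of duration $T$ from $z_0$ whose pairs $(z_t,z_{t+1})$, respectively $(z(t),\dot z(t))$, stay within distance $\delta$ of $P$. Then $z_0\in V(P)$, respectively $z_0\in V^c(P)$.*

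*Proof.* In discrete time, use a diagonal argument. In continuous time, the paths with $\delta\le1$ are uniformly Lipschitz. As $T\to\infty$ and $\delta\to0$, a subsequence converges locally uniformly to some $z$. Every inequality $p\cdot z+p'\cdot\dot z\le b$ of $P$ holds in the limit in the integrated form
$$\int_s^t p\cdot z\;+\;p'\cdot(z(t)-z(s))\le b\,(t-s).$$
It therefore holds wherever $z$ is differentiable. ∎

## 3 Computing with Convex Constraints

In this section we first write counter machines as simple nonlinear recurrences and then remove the nonlinearity. We finish with two tools for combining polytopic systems.

### 3.1 Counter Machines

A *counter machine* has finitely many states and counters $c_1,\dots,c_r$, which are initially zero. Each state carries one instruction of one of two forms:

- increment $c_i$ and go to $q'$;
- if $c_i=0$ go to $q'$, else decrement $c_i$ and go to $q''$.

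The unique run is infinite, and halting is modeled by a state which loops. Counter machines are Turing complete [21]. The next lemma is a variant of the simulation in [25].

**Lemma 5.** *From a counter machine one can compute a rational $n\times n$ matrix $W$, a vector $\xi_0$, and a coordinate function $e_q$ for each state $q$, with the following properties.*

1. *The orbit $\xi_{t+1}=(W\xi_t)^+$ stays in $[0,1]^n$.*
2. *At each time, at most one $e_q(\xi_t)$ is non-zero, and then it equals $1$.*
3. *The states so marked are, in order, the states of the run.*

*Proof.* Every state $q$ has a block $X_q$ of coordinates numbered $0,\dots,r$, and we let $e_q=X_q^0$. The configuration $(q,c)$ is encoded by $X_q=(1,2^{-c_1},\dots,2^{-c_r})$, with all other coordinates zero.

A state $q$ which tests $c_i$ has three further blocks and one further coordinate $o_q$, updated by
$$\begin{aligned}
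Y_q&\leftarrow X_q, & o_q&\leftarrow(2X_q^i-X_q^0)^+,\\
Y_q^{=}&\leftarrow\big(Y_q-(Y_q^0-o_q)\mathbf 1\big)^+, & Y_q^{>}&\leftarrow(Y_q-o_q\mathbf 1)^+ .
\end{aligned}$$
One step after $(q,c)$ is encoded, $o_q$ is $1$ if $c_i=0$ and $0$ otherwise. Another step later the encoding has moved to $Y_q^=$ in the first case and to $Y_q^>$ in the second, and the other block is zero.

The new value of $X_p$ is the sum of the following terms:

- $X_q$ with coordinate $i$ halved, for each $q$ which increments $c_i$ and goes to $p$;
- $Y_q^=$, for each test $q$ whose zero branch goes to $p$;
- $Y_q^>$ with coordinate $i$ doubled, for each test $q$ of $c_i$ whose other branch goes to $p$.

Since all coordinates are non-negative, every update is the positive part of a linear form. Starting from the encoding of the initial configuration, an increment is simulated in one step and a test in three. ∎

### 3.2 Removing the Nonlinearity

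The condition $x'=(Wx)^+$ consists of the linear inequalities $x'\ge0$ and $x'\ge Wx$, together with the non-convex requirement that one of them is tight in each coordinate. For small $\varepsilon$, tightness results from minimizing $\sum_t\varepsilon^t\,\mathbf 1\cdot x_{t+1}$.

We express this minimization by a dual solution $\mu$ and a vanishing duality gap. The gap is a quadratic function of the state, but it only has to be constrained at time zero, where $x$ is a known constant.

**Theorem 6.** *Let $W$ and $\xi_0$ be rational, and suppose that the orbit $\xi_{t+1}=(W\xi_t)^+$ stays in $[0,1]^n$. Choose a rational $\varepsilon\in(0,\frac12]$ such that $\varepsilon\sum_i|W_{ij}|\le\frac14$ for all $j$. Let $P_W$ be the polytopic system on states $(x,\mu,g)\in[0,1]^n\times[0,2]^n\times[0,2n]$ given by*
$$x'\ge Wx,\qquad \mu\le\mathbf 1+\varepsilon W^{\top}\mu',\qquad g=\mathbf 1\cdot x'+\varepsilon g' .$$
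*Let $I_W$ be the polytope of states with $x=\xi_0$ and $g=\mu\cdot W\xi_0$. Then some discrete trajectory of $P_W$ starts in $I_W$, and every such trajectory satisfies $x_t=\xi_t$ for all $t$.*

*Proof.* Consider any trajectory, and put
$$G_t=g_t-\mu_t\cdot Wx_t,\qquad \nu_t=\mathbf 1+\varepsilon W^\top\mu_{t+1}-\mu_t .$$
Then $G_t$ is bounded and $\nu_t\ge0$. By the choice of $\varepsilon$, all entries of $\mu_t+\nu_t$ lie in $[\frac12,\frac32]$. We compute
$$\begin{aligned}
G_t-\varepsilon G_{t+1}&=\mathbf 1\cdot x_{t+1}+\varepsilon(W^\top\mu_{t+1})\cdot x_{t+1}-\mu_t\cdot Wx_t\\
&=\nu_t\cdot x_{t+1}+\mu_t\cdot(x_{t+1}-Wx_t)\;=:\;s_t .
\end{aligned}$$
Hence, for all $T$,
$$G_0=\sum_{t<T}\varepsilon^ts_t+\varepsilon^TG_T. \tag{1}$$
Each $s_t$ is a sum of products of non-negative numbers.

If the trajectory starts in $I_W$, then $G_0=0$. Letting $T\to\infty$ in (1) shows that every $s_t$ vanishes. In each coordinate $i$, one of $\nu_{t,i}$ and $\mu_{t,i}$ is positive, so $x_{t+1,i}=0$ or $x_{t+1,i}=(Wx_t)_i$. Together with the two lower bounds on $x_{t+1}$, this gives $x_{t+1}=(Wx_t)^+$. By induction, $x_t=\xi_t$.

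For existence, let $x_t=\xi_t$ and
$$g_t=\sum_{j\ge0}\varepsilon^j\,\mathbf 1\cdot\xi_{t+j+1}\in[0,2n].$$
Let $\Delta_t$ be the diagonal $0/1$ matrix which selects the coordinates with $(W\xi_t)_i>0$. The right-hand side of
$$\mu_t=\Delta_t(\mathbf 1+\varepsilon W^\top\mu_{t+1}) \tag{2}$$
maps sequences in $[0,2]^n$ to such sequences. It is a contraction with constant $\frac14$ in the supremum norm, so (2) has a solution, and we obtain a trajectory of $P_W$.

In the selected coordinates, $\nu_t$ and $x_{t+1}-Wx_t$ vanish. In the others, $\mu_t$ and $x_{t+1}$ vanish. Thus $s_t=0$ for all $t$, and (1) gives $G_0=0$. The trajectory therefore starts in $I_W$. ∎

### 3.3 Switching and Initial States

Once a signal is known to be Boolean, it can be used to switch between constraints without losing convexity.

**Lemma 7** (cf. [4]). *Let $M_1,\dots,M_m$ be polytopes in the same space, and let $v_1,\dots,v_m$ be distinct $0/1$ vectors. Then $Q=\operatorname{conv}\bigcup_jM_j\times\{v_j\}$ is a polytope, and $(y,v_j)\in Q$ if and only if $y\in M_j$.*

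*Proof.* No $0/1$ vector is a convex combination of other $0/1$ vectors. ∎

We call the $M_j$ *modes*, and say that $Q$ *selects* $M_j$ at $v_j$.

Let $P$ have states $(a,w)\in\mathbb R^k\times\mathbb R^l$, and let $I\subseteq\mathbb R^l$ be a non-empty polytope. In either time model, we say that $(P,I)$ *defines* the set
$$S=\{a\mid (a,w)\text{ is viable for some }w\in I\}.$$
If $I$ is a single point, then $S$ is called a *slice* of the viability kernel.

**Lemma 8.** *In either time model, every set defined by a pair $(P,I)$ is a slice of a viability kernel.*

*Proof.* Choose an integer $R$ with $S\subseteq[-R,R]^k$.

*Discrete time.* Add a coordinate $f$ with $f'=0$. At $f=0$ select $P$. At $f=1$ select the mode
$$a'=a\in[-R,R]^k,\qquad w=0,\qquad w'\in I.$$
Then $(a,0,1)$ is viable if and only if $a\in S$.

*Continuous time.* Add coordinates $\rho\in[0,1]$ and $\chi\in[0,\frac12]$ with $\dot\chi=-\rho$. At $-\dot\rho=0$ select $P$. At $-\dot\rho=1$ select the mode
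$$a\in[-R,R]^k,\qquad \dot a=0,\qquad w\in I,\qquad\dot w\in I-I.$$
Start in $(a,w^*,1,\frac12)$, where $w^*$ is a vertex of $I$.

The convex hull forces $-\dot\rho\in[0,1]$, so $\rho(t)\ge(1-t)^+$. On the other hand, $\chi\ge0$ forces $\int_0^\infty\rho\le\frac12$. Hence $\rho(t)=(1-t)^+$, and this choice is admissible, with $\chi=\rho^2/2$.

Every trajectory therefore keeps $a$ fixed and $w$ in $I$ until time $1$, and follows $P$ afterwards. Any point of $I$ can be reached at time $1$ along a straight line. So the initial state is viable if and only if $a\in S$. ∎

## 4 Viability Kernels

Call a subset of $\mathbb R^k$ *effectively convex* if it is the intersection of a computably enumerable family of sets
$$\{a\mid b\cdot(1,a)\le0\},\qquad b\in\mathbb Z^{k+1}.$$
The following theorem shows that this property and boundedness are the only restrictions on slices of viability kernels. Its proof occupies the next two subsections.

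**Theorem 9.** *For $S\subseteq\mathbb R^k$ the following are equivalent.*

1. *$S$ is bounded and effectively convex.*
2. *$S$ is a slice of $V(P)$ for some polytopic system $P$.*
3. *$S$ is a slice of $V^c(P)$ for some polytopic system $P$.*

### 4.1 Discrete Time

*Proof of (2)⇒(1).* The states from which $T$ steps of $P$ are possible form a polytope, which can be computed by Fourier–Motzkin elimination. By Lemma 4, $V(P)$ is the intersection of these polytopes over all $T\ge1$. So $V(P)$ and its slices are bounded and effectively convex. ∎

*Proof of (1)⇒(2).* Let $S\subseteq[-R,R]^k$ for an integer $R$, and put $H=1+kR$. We let a counter machine apply the defining inequalities of $S$ one after the other, using a single accumulator $h$.

Consider the following finitely many modes on states $(a,h)\in[-R,R]^k\times[-H,H]$. All of them require $a'=a$.

- *idle* requires $h'=h$.
- *add*$_\delta$, for $\delta\in\{-1,0,1\}^{k+1}$, requires $h'=\frac12\big(h+\delta\cdot(1,a)\big)$.
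- *test* requires $h\le0$ and $h'=0$.

None of the updates leaves $[-H,H]$.

Any $b\in\mathbb Z^{k+1}$ can be written as $\sum_{j<J}2^j\delta_j$ with $\delta_j\in\{-1,0,1\}^{k+1}$. Starting from $h=0$, the modes *add*$_{\delta_0},\dots,$ *add*$_{\delta_{J-1}}$ produce $h=2^{-J}\,b\cdot(1,a)$. A subsequent *test* is possible exactly when $b\cdot(1,a)\le0$, and it resets $h$.

Concatenate these blocks for all inequalities of $S$, inserting the trivial inequality $b=0$ whenever the enumeration has nothing new to offer. The result is a computable infinite sequence of modes. Hence there is a counter machine whose states are labeled with modes, such that the non-idle labels along its run spell this sequence.

Apply Lemma 5 and Theorem 6 to this machine. Let $v(x)$ be the vector which has, for each non-idle mode, the sum of the $e_q(x)$ over the states $q$ with that label. Then $v$ is linear, and $v(\xi_t)$ is always zero or a unit vector.

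By Lemma 7, let $Q$ select *idle* at zero and each other mode at its unit vector. Define $P$ on states $(a,h,x,\mu,g)$ by the constraints of $P_W$ together with
$$(a,h,a',h',v(x))\in Q .$$
Let $I=\{0\}\times I_W$.

By Theorem 6, any trajectory from $\{a\}\times I$ has $x_t=\xi_t$. So $(a,h)$ passes through the prescribed sequence of modes, all tests succeed, and $a\in S$. Conversely, if $a\in S$, then the trajectory provided by Theorem 6 extends to a trajectory of $P$. Thus $(P,I)$ defines $S$, and Lemma 8 applies. ∎

### 4.2 Continuous Time

To sample a continuous trajectory we need an exact Boolean clock. We obtain one from a harmonic oscillator, by a second use of duality.

**Lemma 10.** *Let $(c_0,s_0)$ be a rational point of the unit circle. Consider the polytopic system on $(c,s,\alpha,\beta,g)\in[-1,1]^5$ given by*
$$\dot c=-s,\qquad\dot s=c,\qquad\dot\beta=\alpha+\beta,\qquad 0\le\sigma\le1,\qquad \max(0,c)\le p\le1,$$
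*where $\sigma$ abbreviates $\alpha-\beta-\dot\alpha$ and $p$ abbreviates $g-\dot g$. Some continuous trajectory starts in the polytope given by $(c,s)=(c_0,s_0)$ and $g=\alpha c_0+\beta s_0$. Along every such trajectory, almost everywhere, $\sigma=1$ where $c>0$ and $\sigma=0$ where $c<0$.*

*Proof.* Put $G=g-\alpha c-\beta s$. Then
$$\dot G=(g-p)-(\alpha-\beta-\sigma)c+\alpha s-(\alpha+\beta)s-\beta c=G-(p-\sigma c).$$
As $G$ is bounded, it follows that
$$G(0)=\int_0^\infty e^{-t}(p-\sigma c)\,dt. \tag{3}$$
Now $p\ge c^+\ge\sigma c$. Hence $G(0)=0$ forces $\sigma c=c^+$ almost everywhere, which is the second claim.

For existence, let $\sigma$ be the indicator function of $c>0$, let $p=c^+$, and put
$$g(t)=\int_0^\infty e^{-\tau}p(t+\tau)\,d\tau,\qquad \alpha(t)+i\beta(t)=\int_0^\infty e^{-(1+i)\tau}\sigma(t+\tau)\,d\tau .$$
These functions take values in $[-1,1]$ and satisfy the differential equations. Finally, (3) gives $G(0)=0$. ∎

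**Lemma 11.** *Every set defined by a pair $(P,I)$ in discrete time is defined by some pair in continuous time.*

*Proof.* Take two copies of the system in Lemma 10, with $(c_0,s_0)=(1,0)$ and $(0,-1)$. Their signals $\sigma_1$ and $\sigma_2$ are the indicator functions of $\cos t>0$ and $\sin t>0$.

Let $Z$ be a box containing $0$ and both projections of $P$. Add state vectors $z,y\in Z$, and select modes as follows.

| time modulo $2\pi$ | $(\sigma_1,\sigma_2)$ | mode |
|---|---|---|
| $(0,\pi/2)$ | $(1,1)$ | $\dot z=0,\ \dot y\in Z-Z$ |
| $(\pi/2,\pi)$ | $(0,1)$ | $\dot z=\dot y=0,\ (z,y)\in P$ |
| $(\pi,3\pi/2)$ | $(0,0)$ | $\dot y=0,\ \dot z\in Z-Z$ |
| $(3\pi/2,2\pi)$ | $(1,0)$ | $\dot z=\dot y=0,\ (y,z)\in P$ |

Initially, $z\in\{a\}\times I$ and $y=0$, and the two clocks start in their initial polytopes.

Along any trajectory, the sequence $z(0),y(\pi),z(2\pi),y(3\pi),\dots$ is a discrete trajectory of $P$. Conversely, every discrete trajectory from $\{a\}\times I$ arises in this way by linear interpolation. The required speeds lie in $Z-Z$ because $\pi/2\ge1$. ∎

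The implication (2)⇒(3) of Theorem 9 now follows from Lemmas 11 and 8.

*Proof of (3)⇒(1).* Let the integer $M$ bound all coordinates of $P$. For $K\ge1$, let $P_K$ be the polytope of pairs $(z,z')$ such that
$$(z+e,\;K(z'-z))\in P\quad\text{for some }e\text{ with }\|e\|_\infty\le M/K.$$
Let $V_K$ be the computable polytope of states from which $K^2$ steps of $P_K$ are possible. We claim that $V^c(P)=\bigcap_KV_K$.

If we sample a continuous trajectory at multiples of $1/K$, we obtain a $P_K$-path. Indeed, the average of $(z,\dot z)$ over each sampling interval lies in $P$ by convexity.

Conversely, linear interpolation of a $P_K$-path of $K^2$ steps gives a path of duration $K$ within distance $2M/K$ of $P$, so Lemma 4 applies. This finishes the proof of Theorem 9. ∎

### 4.3 Undecidability

**Corollary 12.** *In either time model there is a fixed polytopic system for which viability of a given rational state is undecidable, and indeed $\Pi^0_1$-complete.*

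*Proof.* The proofs above show that viability is in $\Pi^0_1$. Let $E\subseteq\mathbb N$ be the halting set, and put
$$S=\big\{a\in[0,1]^2\;\big|\;a_2-2\cdot2^{-j}a_1+4^{-j}\ge\tfrac14\,4^{-j}\text{ for all }j\in E\big\}. \tag{4}$$
At $a=(2^{-m},4^{-m})$, the $j$th inequality reads $(2^{-m}-2^{-j})^2\ge\frac14\,4^{-j}$. This holds if and only if $m\ne j$. So $a\in S$ if and only if $m\notin E$, and Theorem 9 applies. ∎

In discrete time, this says that termination of single-path linear-constraint loops over the reals from a given initial state is undecidable.

Theorem 9 also applies to the interval $S=[0,\,1-\sum_{j\in E}4^{-j-1}]$. Hence the largest admissible value of one parameter of a fixed constrained linear system can be an uncomputable real number.

**Corollary 13.** *It is undecidable whether a given discrete-time polytopic system has a finite path from one given rational state to another.*

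*Proof.* Let $x^*$ encode a configuration of a counter machine as in Lemma 5. We claim that $P_W$ has a path from $I_W$ to $(x^*,0,0)$ if and only if the orbit $\xi$ visits $x^*$.

On such a path of length $T$ we have $G_0=G_T=0$. By (1), all $s_t$ vanish, so $x^*=\xi_T$ as in the proof of Theorem 6.

Conversely, suppose that $\xi_T=x^*$. Solve (2) and $g_t=\mathbf 1\cdot\xi_{t+1}+\varepsilon g_{t+1}$ backwards from $\mu_T=0$ and $g_T=0$. Then all $s_t$ vanish, and (1) gives $G_0=0$.

Reachability of configurations is undecidable for counter machines. The discrete construction of Lemma 8 replaces $I_W$ by a single state. ∎

## 5 Undecidability of Distances

We now return to the distances of Section 2.1. We first treat systems without any constraints, then constrained systems, and finally probabilistic ones.

### 5.1 Unconstrained Systems

**Theorem 14.** *Let $S\subseteq\mathbb R^k$ be bounded and effectively convex. For each of the three trace distances there are a linear system and a rational vector $w$ such that, for every distance $d$ in the spectrum,*
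$$S=\{a\mid d((a,w),0)\le1\}.$$
*For the point-wise distance, $A$ can be taken to be zero and $B$ the identity, and the statement also holds in continuous time.*

*Proof.* By Theorem 9, $S$ is a slice of the kernel of a polytope $P$, which we may assume to be non-empty. Since $P$ is bounded, each of its inequalities can be completed to a two-sided one without changing $P$. After rescaling,
$$P=\{(z,z')\mid |f_i(z,z',1)|\le1\text{ for }i=1,\dots,m\}$$
for rational linear forms $f_i(z,z',\theta)$. By boundedness, the forms $f_i(z,z',0)$ vanish simultaneously only at the origin. By Lemma 2, it suffices to construct a linear system in which $N\le1$ expresses viability in $P$.

*Point-wise distance.* The state is $(z,\theta)$, and the input $(z',\theta')$ becomes the next state. The output is
$$\big(f_1(z,z',\theta),\ \dots,\ f_m(z,z',\theta),\ \theta,\ 2\theta-\theta'\big).$$
This linear map is injective. Hence the pairs of state and input whose output has norm at most $1$ form a polytope $\hat P$. By Lemma 4, $N(z,1)\le1$ if and only if $(z,1)\in V(\hat P)$.

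Along a trajectory of $\hat P$ we have $2\theta_t-1\le\theta_{t+1}\le1$. So $\theta_0=1$ forces $\theta_t=1$ for all $t$. Hence $(z,1)\in V(\hat P)$ if and only if $z\in V(P)$.

In continuous time, the input is the derivative of the state, and we replace the last output by $\theta-\dot\theta$. The function $e=1-\theta$ then satisfies $e\ge0$, $\dot e\le e$ and $e(0)=0$. So $e$ vanishes, and we conclude in the same way.

*Maximum-lead distance.* Extend the previous discrete-time system by a component which stores the last output and is initially zero. Let the new output be the difference of successive old outputs. Its partial sums are the old outputs, so this case reduces to the previous one.

*Accumulating distance.* Let $r=2m/(1-\lambda/2)$. From the state $(z,\theta)$, the input $u$ leads to $(u,\theta/2)$. The output consists of the $2m$ numbers $\big(\theta\pm f_i(z,2u,\theta)\big)/r$.

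Start from $\theta_0=1$ and write $\tilde z_t=2^tz_t$. Since $|1+f|+|1-f|=2\max(1,|f|)$, the resulting trace $\eta$ has norm
$$\|\eta\|_+=\frac2r\sum_t\Big(\frac\lambda2\Big)^t\sum_{i=1}^m\max\big(1,\,|f_i(\tilde z_t,\tilde z_{t+1},1)|\big)\ \ge\ 1 .$$
Equality holds exactly when $\tilde z$ is a trajectory of $P$. If the norms of a sequence of traces tend to $1$, then for each fixed $t$ the distance from $(\tilde z_t,\tilde z_{t+1})$ to $P$ tends to zero. By Lemma 4, $N(z,1)\le1$ if and only if $z\in V(P)$. ∎

Applying the theorem to the set (4) gives the result announced in the title.

**Corollary 15.** *For each of the three trace distances there is a fixed linear system such that, for every distance $d$ in the spectrum, it is undecidable whether two given rational states satisfy $d(x,x')\le1$. For the point-wise distance this holds in both time models.*

Note that $\hat P$ is symmetric and contains the origin in its interior, and that the dynamics is controllable. Viability thus remains undecidable under the usual regularity assumptions of constrained control.

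The point-wise distances in our discrete-time example can nevertheless be approximated. Let $N_T$ be the optimum over the first $T$ steps, which is a linear program. By injectivity of the output map, there is a computable $\kappa$ with $\|Du\|_\infty\le\kappa\|Cx+Du\|_\infty$. Multiplying the $t$th state of an optimal solution by $(1-t/T)^+$ shows that
$$N_T\le N\le(1+\kappa/T)\,N_T .$$
We show next that approximation is no longer possible in the presence of constraints.

### 5.2 Constrained Systems

A polytopic system $P$ together with an output matrix $C$ defines a labeled transition system on $V(P)$. It has a transition from $z$ to $z'$, labeled $Cz$, whenever $(z,z')\in P$. Let $O$ be a state whose only transition is a loop labeled $0$.

**Proposition 16.** *From a counter machine one can compute $P$, $C$ and a rational $z\in V(P)$ such that the following holds for every distance $d$ in the spectrum.*

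- *If the machine does not halt, then $d(z,O)=0$.*
- *If it halts, then $d(z,O)=1$ for the point-wise distance, and $d(z,O)=\infty$ for the maximum-lead and the undiscounted accumulating distance.*

*In particular, no algorithm approximates any of these distances.*

*Proof.* Let the halting state $q$ loop through an increment. Apply Lemma 5, Theorem 6 and the discrete construction of Lemma 8, and take $e_q$ as the output.

There is exactly one infinite trace $\eta$ from the initial state $z$, and every finite trace is a prefix of it. So the trace inclusion distance and the bisimulation distance from $z$ to $O$ both equal $\|\eta\|$. If the machine does not halt, then $\eta=0^\omega$. Otherwise, $\eta=0^T1^\omega$ for some $T$. ∎

### 5.3 Probabilistic Systems

A strategy in a finite Markov decision process induces a sequence of distributions on states. The *distribution-based safety problem* [1, 2] asks whether some strategy keeps this sequence in a given polytope, starting from a given distribution.

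**Corollary 17.** *Distribution-based safety is undecidable, already for a fixed Markov decision process and a fixed polytope.*

*Proof.* Let $P$ be a discrete-time system in dimension $d$, and let $Z$ be a box containing its projections. Let $\iota$ be an injective rational affine map from $Z$ to the distributions on $\{0,\dots,d\}$.

The process has states $\mathit{new}_i$ and $\mathit{old}_i$ and actions $j$, for $0\le i,j\le d$. From $\mathit{old}_i$, action $j$ leads to $\mathit{new}_j$. From $\mathit{new}_i$, it leads to $\mathit{new}_j$ or to $\mathit{old}_i$, each with probability $\frac12$.

The safe polytope consists of the distributions which are $\frac23\iota(z')$ on the new states and $\frac13\iota(z)$ on the old states, for some $(z,z')\in P$. After one step from such a distribution, the old part is necessarily $\frac13\iota(z')$, while the new part can be any vector of mass $\frac23$. So the distribution can be kept safe forever if and only if $z'\in V(P)$.

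It remains to supply each state $(a,w)$ in the reduction of Corollary 12 with a predecessor. Applying the discrete construction of Lemma 8 once more, with $I=\{w\}$, gives $(a,w,0)$ the predecessor $(a,0,1)$ and preserves its viability. ∎

## 6 Conclusion and Perspectives

We have shown that convexity does not make linear systems decidable. A linear system under polytopic constraints can be forced to follow any computation, in discrete as well as in continuous time, and every bounded effectively convex set is a slice of a viability kernel. As a consequence, the passage from Boolean to quantitative verification turns a problem of linear algebra into an undecidable one, throughout the linear-time–branching-time spectrum. An algorithmic theory of distances for hybrid systems will have to work with approximations or with restricted classes, even for systems with a single mode.

Several questions remain. Our systems have large dimension, and we do not know the least dimension in which viability is undecidable. Corollary 13 uses constraints on states, so it does not settle the problem of [15] in which only the inputs are constrained. Finally, we have not treated strict thresholds or the limit-average distance for unconstrained systems.
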